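\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varepsilon}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\QD}{\mathsf{Q}}

\title{Explorations of the $\CLE_4$ on a critical quantum disk:\\ a proof by conservation of area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of Kammerer's theorem that the uniform exploration and the $\SLE_4^{\langle\mu\rangle}(-2)$ explorations of a $\CLE_4$ cut an independent critical quantum disk into independent quantum disks. The starting point is still the subcritical theorem of Miller, Sheffield and Werner. However, one passage to the limit treats all the explorations, and it only needs the convergence in law of a single Loewner chain. The loops, the cut out domains and their order are recovered from the conservation of quantum area. We also give short proofs of Kammerer's two other main results, on the conformally invariant distance and on $3/2$-stable maps.
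\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Kammerer \cite{Kam23} related the $\CLE_4$, critical Liouville quantum gravity (LQG) and $3/2$-stable maps. His results rest on a Markov property: an exploration of the $\CLE_4$ cuts an independent critical quantum disk into independent quantum disks. The proof, in Sections 3 and 4 of \cite{Kam23}, takes two successive limits of decorated quantum surfaces, first $\kappa\uparrow4$ and then $\mu\to\infty$. Each of them requires showing that the loops, the cut out domains and the quantum time converge to their expected limits.

These convergences do not have to be proved in advance. For $\kappa<4$ the removed domains are quantum disks, so they are automatically tight, and their subsequential limits use up all the quantum area. Each such limit lies inside a domain removed by the limiting exploration, and a comparison of areas forces the two to be equal.

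\subsection{Background}\label{sec:background}

The branching $\SLE^\beta_\kappa(\kappa-6)$ and $\SLE_4^{\langle\mu\rangle}(-2)$ explorations are due to Sheffield \cite{She09}. Werner and Wu \cite{WW13} introduced the uniform exploration, whose time parameter is a conformally invariant distance $\mathrm d_{\mathrm{WW}}$ to the boundary; see \cite{KKMT26} for the associated metric. For $\kappa<4$ the Markov property is a theorem of Miller, Sheffield and Werner \cite{MSW22}. For $\kappa=4$, the boundary lengths along the uniform exploration are described by \cite{AHPS23,AdS22}, and Ang and Gwynne \cite{AG23} proved that the loops enclose quantum disks. Reaching the critical case by a limit is the method of \cite{HP21,AHPS23,Leh23,AG23,Kam23}, and we keep it.

For the maps, fix non-negative weights $\mathbf q=(q_k)_{k\ge1}$. Give each rooted bipartite planar map the weight $\prod_f q_{\deg(f)/2}$, the product being over the faces other than the root face $f_r$. Let $W^{(\ell)}$ be the total weight of the maps with $\deg(f_r)=2\ell$, and $\P^{(\ell)}$ the corresponding probability. We assume that $W^{(\ell)}$ is finite and that, for some $p,c>0$,
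\begin{equation}\label{eq:type}
W^{(\ell)}\sim \tfrac p2\,c^{\ell+1}\ell^{-2}\qquad\text{as }\ell\to\infty .
\end{equation}
These are the $3/2$-stable maps. Their dual graph distance $\mathrm d^\dagger_{\mathrm{gr}}$ was first studied, in infinite volume, by Budd, Curien and Marzouk \cite{BCM18}.

\subsection{Main results}

The three theorems below are Theorems 1.2, 1.3 and 1.4 of \cite{Kam23}; our contribution is their proofs. Precise definitions are in Section \ref{sec:prelim}.

\paragraph{Exploration of the $\CLE_4$ and LQG.}
Take a $2$-quantum disk of boundary length one and an independent exploration with parameter $\mu\in\R\cup\{\infty\}$. This means the $\SLE_4^{\langle\mu\rangle}(-2)$ exploration if $\mu\in\R$, and the uniform exploration if $\mu=\infty$. Follow the locally largest component, in quantum time. Let $C_t$ be the unexplored region, $Y_t$ its boundary length and $\zeta$ the lifetime. The domains which are cut out, or encircled by a discovered loop, are called \emph{pieces}.

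Let $\xi$ be the L\'evy process with $\E e^{q\xi(u)}=e^{u\Psi(q)}$, where
\[
\Psi(q)=-\frac{2q}{\pi}+\frac1\pi\int_{1/2}^\infty\big(x^q-1+q(1-x)\big)\frac{dx}{x^2(1-x)^2}.
\]
Define $X=X^{(-1)}$ by $X(\int_0^ue^{\xi(v)}dv)=e^{\xi(u)}$. Since $\pi\Psi(2)=-2$, the process $\xi$ drifts to $-\infty$, so $X$ tends to zero at a finite lifetime.

\begin{theorem}\label{th:main}
Let $\mu\in\R\cup\{\infty\}$. The process $Y$ has the law of $(X(\pi t))_{t\ge0}$. Its positive jumps correspond to the encircled pieces and its negative jumps to the cut out pieces.

Let $T$ be a constant, or more generally a stopping time of $Y$. On $\{T<\zeta\}$ and conditionally on $(Y_t)_{t\le T}$, the pieces removed up to time $T$ and the region $C_T$ are independent $2$-quantum disks. Their boundary lengths are the absolute values of the corresponding jumps, and $Y_T$. Conditionally on the whole of $Y$, the same holds for the family of all the pieces.
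\end{theorem}

\paragraph{The conformally invariant distance.}
From here to the end of the subsection, $\mu=\infty$. Set $\sigma(t)=\mathrm d_{\mathrm{WW}}(\partial\D,C_t)$.

\begin{theorem}\label{th:lamperti}
The process $\sigma$ is continuous and increasing on $[0,\zeta)$. The process $S$ defined by $\sigma(t)=S(\int_0^tdv/Y_v)$ has stationary increments.
\end{theorem}

\paragraph{$3/2$-stable maps.}
For a loop $\cL$, let $\mathrm d_{\mathrm q}(\cL)$ be the quantum time at which the branch aimed at its interior discovers it. Let $\mathrm d_{\mathrm{Lamperti}}(\cL)$ be the integral, up to that time, of the inverse boundary length along this branch. Rank the loops $\cL_i$ of the non-nested $\CLE_4$ by decreasing quantum length $|\cL_i|$. Under $\P^{(\ell)}$, rank the faces $f_i\ne f_r$ by non-increasing degree. Let $n(f)$ be the number of steps made before the discovery of $f$ by the branch of the peeling by layers which discovers it.

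\begin{theorem}\label{th:maps}
Under $\P^{(\ell)}$, for the product topology,
\[
\left(\frac{\deg(f_i)}{2\ell},\ \frac{p\,n(f_i)}{\ell},\ \frac{2\,\mathrm d^\dagger_{\mathrm{gr}}(f_r,f_i)}{\log\ell}\right)_{i\ge1}
\xrightarrow[\ell\to\infty]{(\mathrm d)}
\big(|\cL_i|,\ \mathrm d_{\mathrm q}(\cL_i),\ \mathrm d_{\mathrm{Lamperti}}(\cL_i)\big)_{i\ge1}.
\]
\end{theorem}

The second coordinate is printed as $n(f_i)/(p\ell)$ in \cite{Kam23}. The constant above is the one imposed by \eqref{eq:perimeter}, which is also used there.

\subsection{Outline}

Section \ref{sec:prelim} contains the definitions and three elementary lemmas. Theorem \ref{th:main} is proved in Section \ref{sec:main}. Beyond the basic properties of the explorations and of the quantum measures, the proof uses four results: the subcritical theorem \cite{MSW22}, the law of the area of a subcritical disk \cite{AG21}, the convergence of an undecorated disk as $\gamma\uparrow2$ \cite{AHPS23}, and the convergence of chordal driving functions \cite{Leh23}. It uses no earlier theorem about $\SLE_4$ or $\CLE_4$ on a critical surface.

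Sections \ref{sec:lamperti} and \ref{sec:maps} prove Theorems \ref{th:lamperti} and \ref{th:maps}. Section \ref{sec:discussion} compares the proofs with the earlier ones and records the ideas borrowed from them.

\section{Preliminaries on the explorations and LQG}\label{sec:prelim}

\subsection{Carath\'eodory topology}\label{sec:cara}

Let $\cQ=\D\cap\Q^2$. A \emph{chart} of a simply connected domain $U\subset\D$ is a conformal map from $\D$ onto $U$. We write $U_n\to U$ if some charts of the $U_n$ converge locally uniformly to a chart of $U$. In that case every compact subset of $U$ is eventually contained in $U_n$, and the charts normalized at any given point of $U$ converge.

A \emph{chain} towards $z$ is a continuous decreasing family $(D^z_s)_{s\ge0}$ of such domains, where $D^z_s$ has conformal radius $(1-|z|^2)e^{-s}$ seen from $z$. Chains converge when their normalized charts converge locally uniformly on $\R_+\times\D$. Given one chain for each $z\in\cQ$, a \emph{cell} is a domain which belongs to the chain of every point of $\cQ$ that it contains. The family of chains is \emph{consistent} if every $D^z_s$ is a cell.

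In a consistent family, for $z\ne w$, set
\[
s(z,w)=\inf\{s:\ w\notin D^z_s\},\qquad V(z,w)=D^z_{s(z,w)} .
\]
All our chains shrink to their targets, so these times are finite. The domain $V(z,w)$ is the largest member of the chain of $z$ which omits $w$. The earlier members are exactly the cells containing both points. By continuity and the kernel theorem, $V(z,w)$ and $V(w,z)$ are two distinct components of the interior of the intersection of these cells.

We call $V(w,z)$ a \emph{piece} of the chain of $z$, \emph{removed} at time $s(z,w)$. By the above description, the pieces of a chain are determined by that chain alone and are pairwise disjoint. Those removed by time $s$ are disjoint from $D^z_s$.

\begin{lemma}\label{lem:cell}
Consider a sequence of consistent families such that the chain of each $z\in\cQ$ converges. If $V_n$ is a cell of the $n$-th family and $V_n\to V$, then $V$ is a cell of the limit family. For each $w\in\cQ\cap V$, the time of $V_n$ in the chain of $w$ converges to that of $V$. In particular the limit family is consistent.
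\end{lemma}

\begin{proof}
For large $n$ we have $w\in V_n$, so $V_n=D^{w,n}_{s_n}$ for some $s_n$. The conformal radii seen from $w$ converge, so $s_n$ tends to a finite $s$, and $V=D^w_s$.
\end{proof}

For a distribution $h$ on $\D$ and a chart $g$, write $h^g=h\circ g+Q\log|g'|$, where $Q=2/\gamma+\gamma/2$. Weak convergence of measures on $\D$ is tested against all bounded continuous functions.

\begin{lemma}\label{lem:chart}
Let $\gamma_n\to2$, let $h_n\to h$ in $H^{-1}_{\mathrm{loc}}(\D)$, and let $m_n\to m$ weakly, where $m$ is finite and has no atom. Let $g_n$ be charts of domains $U_n$ which converge locally uniformly to a function $g$. Suppose that the pulled back measures $g_n^*m_n$ converge weakly on $\D$ to some $m'\ne0$. Then $g$ is a chart of a domain $U$, and
\[
m_n|_{U_n}\to m|_U,\qquad m'=g^*m,\qquad h_n^{g_n}\to h^g\ \text{ as distributions.}
\]
\end{lemma}

\begin{proof}
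By tightness, $m_n|_{U_n}=(g_n)_*g_n^*m_n$ converges weakly on $\overline\D$ to $g_*m'$. Hence $g_*m'\le m$. As $m$ has no atom, $g$ is not constant, so it is univalent by Hurwitz's theorem. Compact subsets of $U$ are eventually in $U_n$, so $g_*m'=m|_U$. Finally, for a test function $\varphi$, the functions $(\varphi\circ g_n^{-1})|(g_n^{-1})'|^2$ converge in $C_c^\infty(U)$. This gives the last assertion.
\end{proof}

\subsection{Background on the CLE explorations}\label{sec:explo}

We recall the constructions of \cite{She09,SW12,WW13}. Let $\kappa\in(8/3,4]$ and $\delta=3-8/\kappa$. The chordal exploration is the Loewner chain driven by $\widetilde W=\widetilde O+\sqrt\kappa\,\widetilde X$. Here $\widetilde X$ is a Bessel process of dimension $\delta$ whose excursions receive independent signs of mean $\beta$, and $d\widetilde O=-2\,dt/(\sqrt\kappa\,\widetilde X)$ in the principal value sense. When $\kappa=4$, one takes $\beta=0$ and adds to $\widetilde O$ the local time of $\widetilde X$ at zero multiplied by $\mu$.

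The radial exploration from $1$ to $0$ is driven by the first coordinate of a continuous strong Markov process $(W,O)$ on $(\partial\D)^2$, started at $(1,1)$. It is characterized by the following property \cite[Proposition 3.13]{She09}. From any state, and for any boundary point $x\notin\{W,O\}$, it is a time change of the chordal exploration aimed at $x$, until $x$ is separated from $0$. Each excursion away from $\{W=O\}$ traces a simple loop. The first loop around $0$ is closed at the time $\tau$ when the continuous argument of $W/O$ reaches $\pm2\pi$. Our convention is that the exploration then starts afresh inside this loop, with the same parameters.

When $\kappa=4$ we have $W/O=e^{2iB}$ for a standard Brownian motion $B$. The drift acts by rotation:
\begin{equation}\label{eq:radial}
W^\mu_s=W^0_s\,e^{ic_0\mu\lambda_s}.
\end{equation}
Here $W^0$ is a function of $B$, $\lambda$ is the local time of $B$ on $\pi\Z$, and $c_0\ne0$ is a normalizing constant. The uniform exploration uses the same Poisson process of loops, rooted at independent uniform points; see \cite[Section 4]{WW13} and \cite[Section 2.1]{AHPS23}. Its driving function is
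\begin{equation}\label{eq:uniform}
W^\infty_s=W^0_s\,\omega_j\quad\text{during the excursion $j$ of $B$ away from $\pi\Z$,}
\end{equation}
where the $\omega_j$ are uniform on $\partial\D$, independent of each other and of $B$. The time of the Poisson process, a multiple of $\lambda$, is $\mathrm d_{\mathrm{WW}}$. We will use that a radial chain depends continuously on its driving measure $ds\,\delta_{W_s}$, for weak convergence on bounded time intervals \cite[Proposition 6.1]{MS16}.

By conformal invariance we obtain, for each $z\in\cQ$, a chain $D^z$ and a time $\tau^z$. We call this pair the \emph{branch} towards $z$. By target invariance (\cite[Proposition 3.14]{She09} and \cite[Lemma 8]{WW13}), the branches are coupled so that they agree until their targets are separated, and are conditionally independent afterwards. In particular they form a consistent family.

\begin{lemma}\label{lem:renewal}
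For $z\ne w$, the branch towards $z$ starts afresh at time $s(z,w)$. Almost surely, it removes a piece during every interval $(s(z,w),s(z,w)+\vp)$.
\end{lemma}

\begin{proof}
The time $s(z,w)$ is a stopping time. Before the end of an excursion, the chain only removes a simple arc, which almost surely avoids $w$. So $s(z,w)$ is not interior to an excursion, and the strong Markov property gives the first claim. A fresh branch completes loops at arbitrarily small times, and each of them removes a non-empty open set.
\end{proof}

\subsection{Quantum disks}\label{sec:disks}

For $\gamma\le2$ we use the unit boundary length $\gamma$-quantum disk $(\D,h)$ and the normalization of the quantum measures of \cite[Section 4.1]{AHPS23}, as does \cite{Kam23}. The point $1$ is a typical boundary point: either a marked point of that construction, or a point sampled from the length measure and moved to $1$ by a rotation. The area measure is denoted by $m$. The boundary length of a domain $U$ is a measurable function of the quantum surface $(U,h|_U)$. Adding $(2/\gamma)\log b$ to the field multiplies lengths by $b$ and areas by $b^2$. We need three facts.
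\begin{itemize}
\item[(D1)] The measure $m$ is finite, has no atom and charges every non-empty open set; see \cite{DRSV14} for $\gamma=2$.
\item[(D2)] As $\gamma\uparrow2$, the field and its area and length measures converge jointly in law to those of the critical disk, in $H^{-1}_{\mathrm{loc}}(\D)$ and for weak convergence \cite[Lemma 4.5]{AHPS23}.
\item[(D3)] For $\gamma<2$, the area $m(\D)$ has an inverse gamma law of shape $4/\gamma^2$ \cite[Theorem 1.2]{AG21}. Its scale converges by (D2). Hence $\P(m(\D)>x)\le C/x$, uniformly for $\gamma\le2$ close to $2$.
\end{itemize}
A \emph{random chart} of $U$ is a chart $g$ such that $g(0)$ is sampled from $m|_U/m(U)$ and $\arg g'(0)$ is independent and uniform. The conditional law of $(h^g,g^*m)$ depends only on the quantum surface. Let $\QD_\gamma$ be the law of this pair for the unit disk. By (D2), $\QD_\gamma\to\QD_2$.

\subsection{Quantum time and the locally largest component}\label{sec:largest}

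Let the exploration be independent of $h$, with $\kappa=\gamma^2$. At each removal, a branch chooses between two domains. The locally largest branch is defined by the following \emph{rule}: when a loop is closed it stays outside, and at any other removal it keeps the domain with the longer boundary.

When $\kappa=4$, the \emph{quantum time} of a removal along a branch is
\begin{equation}\label{eq:clock}
\lim_{\vp\to0}\ \vp\,\#\{\text{pieces removed so far with boundary length in }[\vp,2\vp]\}.
\end{equation}
We take right-continuous versions. Thus $C_t$ is the union of the regions left by the removals of quantum time larger than $t$. The process $Y$ is the c\`adl\`ag process which, at the time of each removal, equals the boundary length of the region left.

The proof will show that the limit \eqref{eq:clock} and the process $Y$ exist, and that the lengths of the pieces are the sizes of the jumps of $Y$. So \eqref{eq:clock} is the parametrization of \cite[Section 1.3]{Kam23}: the quantum natural distance if $\mu=\infty$, and the quantum length of the trunk otherwise.

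\section{The convergence $\kappa\uparrow4$}\label{sec:main}

\subsection{Convergence of one branch}

The next proposition is all we need about the convergence of the explorations. It says nothing about the joint law of two branches.

\begin{proposition}\label{prop:branch}
Let $\mu\in\R\cup\{\infty\}$. There exist $\kappa_n\uparrow4$ and $\beta_n\in(-1,1)$ such that, for each $z\in\cQ$, the branch towards $z$ of the $\SLE^{\beta_n}_{\kappa_n}(\kappa_n-6)$ converges in law to that of the exploration with parameter $\mu$.
\end{proposition}

\begin{proof}
By conformal invariance we may take $z=0$.

\emph{The case $\mu\in\R$.} Take $\kappa_n\uparrow4$ and $\beta_n=\mu(4/\kappa_n-1)$. By \cite[Proposition 3.10]{Leh23}, the chordal pair $(\widetilde W,\widetilde O)$ started from $(0,0)$ converges in law, locally uniformly. The same holds from any convergent sequence of starting points. Indeed, until it hits zero, $\widetilde X$ has the Lamperti representation
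\[
\widetilde X=\widetilde X_0\,e^{b_u-(1-\delta/2)u},\qquad dt=\widetilde X^2du,\qquad d\widetilde O=-\tfrac2{\sqrt\kappa}\,\widetilde X\,du,
\]
with $b$ a Brownian motion. By dominated convergence, this initial part and its duration are continuous in $\kappa$ and in the starting point.

We build the radial process in stages. From a state $(W,O)$, choose $x$ uniformly on $\partial\D$, map $(\D,0,x)$ to $(\mathbb H,i,\infty)$, and run the chordal exploration for time $1/8$. Its Loewner maps satisfy $(\operatorname{Im}g_t(i))^2\ge1-4t\ge1/2$, so $i$ is not swallowed. The radial pair is the image of the chordal pair by the M\"obius map determined by $g_t(i)$ and $g_t'(i)$. Radial time runs at the positive speed $4(\operatorname{Im}g_t(i))^2/|g_t(i)-\widetilde W_t|^4$. So a stage is a continuous function of $x$ and of the chordal pair, and by induction any finite number of stages converges in law.

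For $\kappa=4$, the duration of a stage is positive, and its law is continuous in the initial state, which ranges over a compact set. So for some $\vp>0$ every stage lasts more than $\vp$ with conditional probability at least $\vp$, and the stages exhaust $\R_+$. Hence $(W,O)$ converges in law, locally uniformly, and so does the chain. The time $\tau$ converges jointly, because $B$ leaves $[-\pi,\pi]$ immediately after reaching $\pm\pi$.

\emph{The case $\mu=\infty$.} By a diagonal argument, it is enough to show that the branch with parameter $\mu$ converges to the uniform one as $\mu\to\infty$. Label each excursion of $B$ by the dyadic class of its height and its rank in that class. The local times $\lambda(j)$ of the excursions are then arrival times of independent Poisson processes, so any finitely many of them have a joint density. Let $(k_j)$ be a non-zero, finitely supported family of integers, and let $F$ be bounded and measurable. The Riemann--Lebesgue lemma gives
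\[
\E\Big[F(B)\exp\Big(ic_0\mu\sum\nolimits_jk_j\lambda(j)\Big)\Big]\xrightarrow[\mu\to\infty]{}0 .
\]
Thus $(e^{ic_0\mu\lambda(j)})_j$ converges in law to $(\omega_j)_j$, jointly with any measurable function of $B$. The excursions cover almost every time. So, given $B$, the driving measures in \eqref{eq:radial} and \eqref{eq:uniform} are the same continuous function of these rotations. The time $\tau$ depends only on $B$.
\end{proof}

\subsection{The $\sqrt\kappa$-quantum disks and $\CLE_\kappa$}

Let $\alpha=4/\kappa$. Let $Z$ be the stable process started from $1$ with L\'evy measure
\[
|y|^{-1-\alpha}\big(\one_{y<0}-\cos(\pi\alpha)\one_{y>0}\big)\,dy,
\]
centred if $\alpha>1$ and symmetric if $\alpha=1$. Let $N_t$ be the event that $Z_v>Z_{v-}/2>0$ for all $v\le t$.

\begin{proposition}[Miller, Sheffield and Werner]\label{prop:msw}
Let $\kappa\in(8/3,4)$ and $\beta\in(-1,1)$. Parametrize the locally largest branch by a suitable multiple of the quantum length of its trunk. The boundary length $Y$ is c\`adl\`ag and tends to zero at its lifetime $\zeta$. Its positive and negative jumps correspond to the encircled and cut out pieces. For bounded measurable $F$,
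\begin{equation}\label{eq:rn}
\E\big[F(Y_v,v\le t);\,t<\zeta\big]=\E\big[F(Z_v,v\le t)\,Z_t^{-1-\alpha};\,N_t\big].
\end{equation}
On $\{t<\zeta\}$ and given $(Y_v)_{v\le t}$, the pieces removed by time $t$ and the unexplored region are independent $\sqrt\kappa$-quantum disks, of lengths $|\Delta Y_v|$ and $Y_t$.
\end{proposition}

This is Proposition 5.1 of \cite{MSW22}, carried over to the locally largest branch as in Section 5.3 there; see also their Theorem 1.2. The chordal exploration is repeatedly aimed at the point opposite its tip. The densities multiply, and positivity of the left and right lengths becomes the event $N_t$.

For $a\in(0,1)$, let $\rho_a$ denote the first passage time below $a$.

\begin{lemma}\label{lem:length}
As $\kappa\uparrow4$, the processes $Y_{\cdot\wedge\rho_{1/k}}$, $k\ge2$, converge jointly in law, for the Skorokhod topology, to the corresponding stopped versions of $X(\pi\,\cdot)$.
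\end{lemma}

\begin{proof}
The L\'evy measure of $Z$ converges to $dy/y^2$. Its drift, for the truncation $\one_{|y|\le1}$, is $(1+\cos\pi\alpha)/(\alpha-1)$, which tends to $0$. So $Z$ converges to the symmetric Cauchy process.

By optional stopping, \eqref{eq:rn} holds at time $t\wedge\rho_a$. There the density is at most $(2/a)^3$, and it is an almost surely continuous functional of the Cauchy path. The limit is therefore the Cauchy process weighted by $Z_t^{-2}\one_{N_t}$, with no loss of mass up to $\rho_a$. This $h$-transform has generator
\[
\mathcal Gf(x)=\mathrm{p.v.}\int_{-x/2}^\infty\big(f(x+y)-f(x)\big)\frac{x^2\,dy}{y^2(x+y)^2}.
\]
Since $\mathrm{p.v.}\int_{-1/2}^\infty\frac{dy}{y(1+y)^2}=-2$, it maps $x^q$ to $\pi\Psi(q)x^{q-1}$. It is thus the generator of the Lamperti transform $X(\pi\,\cdot)$.
\end{proof}

By local absolute continuity with respect to the Cauchy process, $Y=X(\pi\,\cdot)$ almost surely has the following properties. Its jumps of each sign are dense in $[0,\zeta)$. No jump occurs at a rational time or has a rational size. Finally, for all $t<\zeta$,
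\begin{equation}\label{eq:count}
Y_t>|\Delta Y_t|\qquad\text{and}\qquad\lim_{\vp\to0}\vp\,\#\{v\le t:\ |\Delta Y_v|\in[\vp,2\vp]\}=t ,
\end{equation}
the limit being the law of large numbers for the Poisson process of jumps.

\subsection{Proof of Theorem \ref{th:main}}

Fix $\mu$, and take $(\kappa_n,\beta_n)$ from Proposition \ref{prop:branch}. An index $n$ refers to the corresponding subcritical model. Label the jumps of a path by pairs $i=(k,j)$, standing for the $j$-th jump with absolute size in $(2^k,2^{k+1}]$. Let $T^n_i$ be the time of the jump $i$ of $Y^n$, infinite if there is none, and let $U^n_i$ be the corresponding piece. In this subsection $r$ and $r'$ denote non-negative rationals.

\paragraph{Step 1: a subsequential limit.}
Give each of the countably many domains $C^n_r$ and $U^n_i$ an independent random chart. Record the field and the area measure in this chart, rescaled to unit boundary length. If the domain does not exist, use $\D$ in its place.

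By Proposition \ref{prop:msw}, each recorded pair has law at most $2\QD_{\gamma_n}$, so it is tight. The charts are tight by Montel's theorem. By (D2), Proposition \ref{prop:branch} and Lemma \ref{lem:length}, so are $(h_n,m_n)$, each branch and the stopped length processes. We pass to a subsequence and use Skorokhod's representation, so that all these objects converge almost surely.

In the limit we have a critical disk $(h,m)$ and an independent family of branches. This family is consistent by Lemma \ref{lem:cell}, and each branch has the law prescribed by $\mu$. We also have a process $Y$ with the law of $X(\pi\,\cdot)$, with lifetime $\zeta$ and jump times $T_i$. Until Step 5, $Y$ denotes this limit process.

For $r<\zeta$ and $T_i<\zeta$, the lengths $Y^n_r$ and $|\Delta Y^n_{T^n_i}|$ have positive limits. So Lemma \ref{lem:chart} gives domains
\[
\widehat C_r=\lim C^n_r,\qquad U_i=\lim U^n_i .
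\]
Their areas are the limits of the areas, and the limits of the recorded pairs describe the restrictions of $(h,m)$ to them.

Proposition \ref{prop:msw} says that the recorded pairs of $C_r^n$ and of the $U^n_i$ with $T^n_i\le r$ are i.i.d.\ with law $\QD_{\gamma_n}$, given $(Y^n_v)_{v\le r}$. Test this identity against bounded continuous functions of finitely many pairs, multiplied by a bounded continuous function of $(Y^n_v)_{v\le r}$ which vanishes when the infimum of the path is small. By dominated convergence,
\begin{equation}\label{eq:product}
\parbox{0.85\textwidth}{on $\{r<\zeta\}$ and given $(Y_v)_{v\le r}$, the domains $\widehat C_r$ and $U_i$ with $T_i\le r$ are independent $2$-quantum disks of lengths $Y_r$ and $|\Delta Y_{T_i}|$.}
\end{equation}

These domains are cells by Lemma \ref{lem:cell}. Disjointness passes to the limit, since a common point of two limits eventually lies in both approximations. Inclusion does too. Indeed, by Lemma \ref{lem:chart} it holds up to an $m$-null set, so the two limits share a point of $\cQ$, and their order in its chain is preserved. Hence $\widehat C_r$ decreases in $r$, and
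\begin{equation}\label{eq:order}
U_i\subset\widehat C_r\setminus\widehat C_{r'}\qquad\text{whenever }r<T_i<r'<\zeta .
\end{equation}

\paragraph{Step 2: no area is lost.}
We claim that, for $r<\zeta$,
\begin{equation}\label{eq:area}
m(\D)=m(\widehat C_r)+\sum_{T_i\le r}m(U_i).
\end{equation}
This identity holds in the $n$-th model. Indeed, the remaining set lies in the CLE carpet, which has zero Lebesgue measure and is independent of the field. Each term converges, so we only have to control the total area $A^n_\vp$ of the pieces of length at most $\vp$ removed by time $r$.

By (D3), the area of a unit disk has a bounded moment of order $3/4$. We use the subadditivity of $x\mapsto x^{3/4}$, then Proposition \ref{prop:msw}. As soon as $\alpha_n\le5/4$,
\[
\E\big[(A^n_\vp)^{3/4};\,r<\rho^n_a\big]
\le Ca^{-3}\,\E\sum_{v\le r}|\Delta Z_v|^{3/2}\one_{|\Delta Z_v|\le\vp}
\le C'a^{-3}r\,\vp^{1/4}.
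\]
Fatou's lemma, followed by $\vp\to0$ and $a\to0$, proves \eqref{eq:area}.

\paragraph{Step 3: the $U_i$ are the pieces of the limiting chains.}
Fix a rational $t<\zeta$ and $z\in\cQ\cap\widehat C_t$. The cells $\widehat C_r$, $r\le t$, belong to the chain of $z$. Let $T_i<t$, pick $w\in\cQ\cap U_i$, and consider the piece $V=V(w,z)$. The cell $U_i$ belongs to the chain of $w$ and omits $z$, so $U_i\subset V$.

Let $r<T_i<r'\le t$. The cell $\widehat C_r$ contains $z$ and $w$, so it contains $V$. The cell $\widehat C_{r'}$ contains $z$ and omits $w$, so it lies in $V(z,w)$ and is disjoint from $V$. Therefore, by \eqref{eq:area},
\[
m(V)\le m(\widehat C_r)-m(\widehat C_{r'})\xrightarrow[r\uparrow T_i,\ r'\downarrow T_i]{}m(U_i).
\]
By Lemma \ref{lem:renewal} and (D1), every member of the chain of $w$ after $V$ has area strictly less than $m(V)$. Hence $U_i=V$.

So each $U_i$ with $T_i<t$ is a piece of the chain of $z$, and by \eqref{eq:order} these pieces are removed in the order of the $T_i$. The chain removes no other piece up to $\widehat C_t$, because such a piece would be a non-empty open set of zero area by \eqref{eq:area}.

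For real $v<\zeta$, set $C_v=\bigcup_{r>v}\widehat C_r$. Both the rationals and the jump times are dense. So for $v<t$, the domain $C_v$ is also the union of the regions left in the chain of $z$ by the removals of the $U_j$ with $v<T_j<t$. By Lemma \ref{lem:renewal}, every removal is a limit of later removals. By continuity of the chain, $C_{T_i}$ is therefore exactly the region left by the removal of $U_i$.

\paragraph{Step 4: stopping times.}
Let $T$ be a stopping time of $Y$, and let $T^{(k)}$ be the first multiple of $2^{-k}$ strictly after $T$. Summing over its possible values shows that \eqref{eq:product} holds at time $T^{(k)}$. On $\{T<\zeta\}$ we have $\widehat C_{T^{(k)}}\uparrow C_T$ and $Y_{T^{(k)}}\to Y_T$. The centres of the random charts of these domains converge in total variation. By the kernel theorem, the charts can be coupled so as to converge to a random chart of $C_T$. Then the fields and the measures in these charts converge too. So \eqref{eq:product} holds with $T$ and $C_T$ in place of $r$ and $\widehat C_r$.

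Taking $T=T_i$, we find that $C_{T_i}$ has boundary length $Y_{T_i}$. Taking $T=\rho_a$ and letting $a\to0$, we find that all the $U_i$ are independent disks given $Y$. Moreover $m(C_{\rho_a})$ is at most $a^2$ times the area of a unit disk, so
\begin{equation}\label{eq:end}
m(C_v)\to0\qquad\text{as }v\uparrow\zeta .
\end{equation}

\paragraph{Step 5: the rule, the quantum time and the law.}
Keep the notation of Step 3. We first show that the sign of a jump gives the nature of the piece. By Lemma \ref{lem:cell} and Step 3, $s^n(w,z)\to s(w,z)$.

If $\Delta Y_{T_i}>0$, then $s^n(w,z)=\tau^{w,n}$ for large $n$. So $s(w,z)=\tau^w$, and $U_i$ is the interior of a loop. If $\Delta Y_{T_i}<0$, then $s^n(w,z)<\tau^{w,n}$ for large $n$. By Lemma \ref{lem:renewal},
\[
\limsup_n\P\big(0<\tau^{w,n}-s^n(w,z)<\vp\big)\le\P(\tau\le\vp)\xrightarrow[\vp\to0]{}0 .
\]
So by Fatou's lemma $s(w,z)<\tau^w$ almost surely in this case, and $U_i$ is not the interior of a loop.

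In the chain of $z$, the domain $C^n_t$ comes before $\tau^{z,n}$, so $\widehat C_t$ comes no later than $\tau^z$. The removals with $T_i<t$ occur strictly before $\widehat C_t$, so none of them encircles $z$. At each of them the branch towards $z$ keeps the domain $C_{T_i}$, whose length $Y_{T_i}$ exceeds that of $U_i$ by \eqref{eq:count}. This branch therefore obeys the rule of Subsection \ref{sec:largest}. By \eqref{eq:count} again, the removal of $U_i$ has quantum time $T_i$. By \eqref{eq:end}, no open set is left to explore at time $\zeta$. Thus $(C_v)$, $Y$ and $(U_i)$ are the locally largest component of the limit family, its boundary length and its pieces. Theorem \ref{th:main} holds for this family.

It remains to pass to the true exploration, of which the limit family is only known to have the one-branch marginals. Enumerate $\cQ$, fix $t$, and partition $\{t<\zeta\}$ according to the first point $z$ of $\cQ$ in $C_t$. The event $\{z\in C_t\}$ says that the branch towards $z$ obeys the rule beyond quantum time $t$, so it is determined by $h$ and this branch. On this event the same is true of $(C_v,Y_v)_{v\le t}$, of the pieces removed by time $t$, and of whether $z$ is the first point of $\cQ$ in $C_t$. Summing over $z$, we see that the joint law of $h$ and the locally largest branch depends only on the laws of the pairs $(h,\text{branch towards }z)$. These laws are the same for the limit family and for the true exploration. \qed

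\section{Conformally invariant distance and quantum natural distance}\label{sec:lamperti}

\begin{proof}[Proof of Theorem \ref{th:lamperti}]
The loops discovered by the branch have distinct and dense Poisson times. By Theorem \ref{th:main} they also have distinct and dense quantum times, in the same order. So $\sigma$ is continuous and increasing.

Fix $u\ge0$, and let $T<\zeta$ be the stopping time defined by $\int_0^Tdv/Y_v=u$. By Theorem \ref{th:main}, $(C_T,h-\log Y_T)$ is a unit quantum disk. The time $S(u)=\sigma(T)$ is a stopping time for the filtration generated by $h$ and by the exploration in its Poisson time. Conditionally on $h$ and on the past, the exploration of $C_T$ is therefore a fresh uniform exploration.

Subtracting $\log Y_T$ from the field divides both the lengths and the quantum time \eqref{eq:clock} by $Y_T$. This changes neither $\int dv/Y_v$ nor the Poisson time. So $S(u+\cdot)-S(u)$ is the process $S$ of this new explored unit disk, and has the law of $S$.
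\end{proof}

\section{Scaling limit of the distances to the boundary in $3/2$-stable maps}\label{sec:maps}

\subsection{Background on the peeling exploration}

We refer to \cite{Cur23} and \cite[Section 6]{BBCK18}. Set $\mathsf w(\ell)=W^{(\ell)}c^{-\ell}$. Set $\nu(k)=q_{k+1}c^k$ for $k\ge0$, and $\nu(-j)=2W^{(j-1)}c^{-j}$ for $j\ge1$. By \cite[Proposition 5.10]{Cur23},
\begin{equation}\label{eq:tails}
\nu([k,\infty))\sim\nu((-\infty,-k])\sim p/k .
\end{equation}
Peel an edge of a hole of half-perimeter $P$, and follow the larger hole if it splits. A face of degree $2k+2$ is found, so that $\Delta P=k$, with probability $\nu(k)\mathsf w(P+k)/\mathsf w(P)$. The edge is glued on a given side, with $\Delta P=-j\ge-(P+1)/2$, with probability $\frac12\nu(-j)\mathsf w(P-j)/\mathsf w(P)$. (The two sides give the same event when $j=(P+1)/2$.) The holes are filled by independent Boltzmann maps.

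We use two results of \cite{BBCK18}, valid for every peeling algorithm. By Proposition 6.6 there, under $\P^{(\ell)}$ and for the Skorokhod topology,
\begin{equation}\label{eq:perimeter}
\big(P(\lfloor\ell t\rfloor)/\ell\big)_{t\ge0}\xrightarrow[\ell\to\infty]{(\mathrm d)}\big(X(\pi pt)\big)_{t\ge0}.
\end{equation}
By Proposition 6.4 there, there are functions $f^\uparrow(k)\asymp k^{5/2}$ and $f^\downarrow(k)\asymp k^{3/2}$ whose sums over the half-perimeters of all the holes are supermartingales for the branching exploration.

In the peeling by layers, the height of a boundary edge is the dual distance from $f_r$ to the explored face next to it. The boundary consists of an arc of $D\ge1$ edges of height $H$ and an arc of $E=2P-D$ edges of height $H+1$. One peels the leftmost edge of the first arc, and a face found at this step is at distance $H+1$ from $f_r$. The three kinds of step have the following effect:
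\[
\begin{array}{ll}
\text{new face, }\Delta P=k: & \Delta E=2k+1,\\
\text{gluing to the right, }\Delta P=-j: & \Delta E=-(2j-D)_+,\\
\text{gluing to the left, }\Delta P=-j: & \Delta E=-\min(2j-1,E).
\end{array}
\]
In every case $D$ decreases. When it reaches zero, the layer is complete and we relabel $(H,0,E)$ as $(H+1,E,0)$.

\subsection{Metric growth along one branch}

\begin{lemma}\label{lem:height}
Fix $a\in(0,1)$ and $t>0$, and start from any boundary as above. Let $N$ be the minimum of $\lfloor t\ell\rfloor$ and the exit time of $P$ from $[a\ell,\ell/a]$. Uniformly in the initial boundary,
\[
\E\max_{n\le N}\Big|H(n)-H(0)-\sum_{i<n}\frac{p\log\ell}{2P(i)}\Big|=o(\log\ell).
\]
\end{lemma}

\begin{proof}
Let $K=\ell/(\log\ell)^2$, $y=E/(2P)$ and $R=H+y$. The interpolated height $R$ is unchanged by relabelling, and
\[
\Delta R=\frac{\Delta E-2y\,\Delta P}{2(P+\Delta P)},\qquad|\Delta R|\le C\min\Big(1,\frac{1+|\Delta P|}{\ell}\Big).
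\]
Write $\E_n$ for the conditional expectation at a time $n<N$. By \eqref{eq:type} and \eqref{eq:tails}, the conditional probability that $|\Delta P|\ge k$ is at most $C/k$. Hence
\begin{equation}\label{eq:moments}
\E_n|\Delta R|\le\frac{C\log\ell}\ell,\qquad
\E_n(\Delta R)^2\le\frac C\ell,\qquad
\E_n\big[|\Delta R|;\,|\Delta P|>K\big]\le\frac{C\log\log\ell}\ell .
\end{equation}
In particular, the expected number of layers completed by time $N$ is $O(\log\ell)$.

Call a step \emph{good} if $D>2K$ and $E>2K$. At a good step with $|\Delta P|\le K$, the numerator of $\Delta R$ is $2k(1-y)+1$, $2jy$ or $-2j(1-y)+1$ in the three cases. The ratios $(P+\Delta P)/P$ and $\mathsf w(P+\Delta P)/\mathsf w(P)$ are uniformly $1+o(1)$. By \eqref{eq:tails}, $\sum_{k\le K}k\,\nu(\pm k)\sim p\log\ell$. Since $2(1-y)+y-(1-y)=1$, we get
\begin{equation}\label{eq:drift}
\E_n\Delta R=\frac{(p+o(1))\log\ell}{2P}\qquad\text{at a good step.}
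\end{equation}

We now show that the expected number of other steps is $O(\ell/\log\ell)$. Each layer has at most $2K$ steps with $D\le2K$, which settles these steps. For the steps with $E\le2K$, consider $\varphi=1-e^{-E/K}$, evaluated after relabelling. Let $J$ be $2k$, $0$ or $-2j$ in the three cases. Unless a layer is completed, $\Delta E\ge J$. Therefore
\[
\Delta\varphi\ge e^{-E/K}(1-e^{-J/K})\one_{|\Delta P|\le K}-\one_{|\Delta P|>K}-2\Delta H .
\]
As above, $\E_n[J;|\Delta P|\le K]=(p+o(1))\log\ell$ and $\E_n[J^2;|\Delta P|\le K]\le CK$. So, for some $c_1>0$ and all large $\ell$,
\[
K\,\E_n[\Delta\varphi+2\Delta H]\ge c_1(\log\ell)\one_{E\le2K}-C .
\]
Summing over $n<N$ and using $0\le\varphi\le1$ gives the announced bound.

By \eqref{eq:moments}, the steps which are not good contribute $O(1)$ in expectation, both to the compensator of $R$ and to the sum in the statement. The maximum of the martingale part of $R$ is $O(1)$ in $L^2$, by Doob's inequality. We conclude with \eqref{eq:drift} and $|R-H|\le1$.
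\end{proof}

\subsection{Large $3/2$-stable maps and $\CLE_4$-decorated quantum disks}

\begin{proof}[Proof of Theorem \ref{th:maps}]
\emph{The continuous tree.} Explore the locally largest branch, then the locally largest branch of each cut out piece, and so on. By Theorem \ref{th:main} and the Markov property of the uniform exploration, each negative jump starts an independent rescaled copy of $Y$. The compensation formula for $\xi$ and the equality $\pi\Psi(2)=-2$ give
\[
\E\sum_{\Delta Y<0}|\Delta Y|^2=\frac12\int_{1/2}^1\frac{dx}{x^2}=\frac12,\qquad
\E\sum_{\Delta Y>0}|\Delta Y|^2=\frac12\int_1^\infty\frac{dx}{x^2}=\frac12 .
\]
So the squared lengths of the cut out pieces of generation $k$ have expected sum $2^{-k}$. In particular, only finitely many pieces or loops in the whole tree are longer than a given $\vp>0$. The lengths of the loops are distinct, because the jump kernel has no atom.

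Every loop appears in this tree. Otherwise, by \eqref{eq:end}, its interior would lie in a cut out piece of every generation. But by (D3), the probability that some cut out piece of generation $k$ has area larger than $\vp$ is at most $C2^{-k}/\vp$. Hence $\mathrm d_{\mathrm q}(\cL)$ and $\mathrm d_{\mathrm{Lamperti}}(\cL)$ are obtained by adding the durations, and the integrals of $1/Y$, along finitely many branches.

\emph{The truncated trees converge.} Fix $a\in(0,1)$ and $\vp>0$. Freeze each hole when its half-perimeter falls below $a\ell$, and each continuous region when its length falls below $a$. By \eqref{eq:perimeter} and Lemma \ref{lem:height}, along one branch and up to its freezing time,
\[
\Big(\frac{P(\lfloor\ell t/p\rfloor)}\ell,\ \frac{2\big(H(\lfloor\ell t/p\rfloor)-H(0)\big)}{\log\ell}\Big)_t
\xrightarrow[\ell\to\infty]{(\mathrm d)}\Big(Y_t,\ \int_0^t\frac{dv}{Y_v}\Big)_t .
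\]
By scaling, this holds from any initial half-perimeter equivalent to $x\ell$ with $x>a$, the process $Y$ then starting from $x$. In a new hole, one may either keep the heights or restart the algorithm as in \cite{Kam23}. The lemma covers both conventions, and a restart changes distances by at most one.

The truncated continuous tree has finitely many branches, and almost surely no jump of size exactly $a$ or $\vp$. We apply the spatial Markov property generation by generation. It follows that the faces of degree at least $2\vp\ell$ found before freezing converge, with their three coordinates, to the loops of length at least $\vp$ found before freezing. As $a\to0$, these loops eventually include all the loops of length at least $\vp$.

\emph{No large face is missed.} Finding a face of degree at least $2\vp\ell$ creates a hole of half-perimeter at least $\vp\ell$. By the maximal inequality for $f^\uparrow$, a hole of half-perimeter $k$ contains such a face with probability at most $C(k/(\vp\ell))^{5/2}$. The frozen holes have half-perimeters $k_j<a\ell$, and optional stopping for $f^\downarrow$ gives $\E\sum_jk_j^{3/2}\le C\ell^{3/2}$. So the probability that one of them contains such a face is at most
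\[
C(\vp\ell)^{-5/2}\,a\ell\ \E\sum\nolimits_jk_j^{3/2}\le C'a\,\vp^{-5/2},
\]
uniformly in $\ell$. We conclude by letting $a\to0$ and then $\vp\to0$. The ranking passes to the limit because the lengths of the loops are distinct.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{What is no longer needed.}
The proof of Theorem \ref{th:main} in \cite{Kam23} establishes the Hausdorff convergence of parts of loops and the convergence of the cut out domains, of their number, of their order and of the quantum time changes. For this it uses estimates from \cite{AG23} and the critical mating of trees of \cite{AHPS23}. It then proves the convergence of the loops, of the separation times and of the whole branching exploration as $\mu\to\infty$, and adapts the LQG argument to this second limit. Here the two limits are merged before the field is introduced, and the identification reduces to the inequality $m(V)\le m(U_i)$ of Step 3. For the maps, Lemma \ref{lem:height} works directly with finite maps. It replaces the separate upper and lower bounds in infinite volume, based on \cite{BCM18}, and their transfer by absolute continuity.

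\paragraph{What is borrowed.}
Embedding a surface around a point sampled from its area, in order to pass to the critical limit, is an idea of \cite{AG23}. Areas are also used in \cite{Kam23}, to match domains whose convergence is already known, and the last assertion of Lemma \ref{lem:chart} is proved there in the same way. That $\mu\to\infty$ gives the uniform exploration was observed in \cite{WW13}. Its proof by equidistribution of the rotations is in \cite{Kam23}, following \cite{AHPS23}, and we have only shortened it. Building the radial process from chordal stages follows \cite{She09,WW13}. The proof of Theorem \ref{th:lamperti} is Kammerer's renewal argument. Interpolated heights come from \cite{BCM18}, and the control of frozen holes by supermartingales from \cite{BCK18,BBCK18}.

\end{document}
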